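\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{\operatorname}
\newcommand{\Map}{\op{Map}}
\newcommand{\tr}{\op{tr}}
\newcommand{\Nm}{\op{Nm}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\newtheorem{Thm}{Theorem}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\title{The string coproduct classifies spherical space forms exactly up to dimension 17}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An orientation-preserving homotopy equivalence between spherical space forms of dimension at most $17$ preserves the string coproduct if and only if it is homotopic to an isometry. We prove this and show that the bound is sharp: the statement fails in every odd dimension from $19$ on, although in each dimension only for finitely many space forms. In all dimensions, the coproduct of a space form is preserved precisely when the Dennis trace of the Whitehead torsion vanishes.
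\end{abstract}

\section{Introduction}
Let $M$ be a closed oriented smooth manifold of dimension $d\geq 2$ and let $LM=\Map(S^1,M)$. The integral homology of $LM$ carries the string product and the circle operator of \cite{CS},
$$
\star\colon H_\bullet(LM)\otimes H_\bullet(LM)\to H_{\bullet-d}(LM),\qquad B\colon H_\bullet(LM)\to H_{\bullet+1}(LM),
$$
as well as the string coproduct of \cite{Sullivan,GH},
$$
\Delta\colon H_\bullet(LM,M)\to H_{\bullet-d+1}(LM\times LM,\ M\times LM\cup LM\times M).
$$
An orientation-preserving homotopy equivalence $f\colon M'\to M$ always commutes with $B$, and with $\star$ by \cite{CKS}. We say that it \emph{preserves the coproduct} if it also commutes with $\Delta$.

Naef \cite{Naef} discovered that this can fail. The coproduct separates the two $3$-dimensional lens spaces with fundamental group $\Z_7$, and the discrepancy is given by the Dennis trace $\tr\tau(f)$ of the Whitehead torsion. Naef, Rivera and Wahl \cite{NRW} extended the first statement to all $3$-dimensional lens spaces, and Sumoto \cite{Sumoto} separated two such spaces by the string cobracket. The transformation formula that Naef conjectured was proved for all homotopy equivalences by Naef and Safronov \cite{NS}; see \cite{KP,Wahl} for variants. For space forms of any dimension, Clivio \cite{Clivio} described $H_\bullet(LM)$ and computed the coproduct on the based loop space, which is a homotopy invariant.

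We determine how far the classification of \cite{Naef,NRW} extends. By a \emph{spherical space form} we mean an oriented quotient of the unit sphere $S^d$ by a finite group of isometries acting freely.

\begin{Thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[i)] Let $f\colon M'\to M$ be an orientation-preserving homotopy equivalence between spherical space forms of dimension $d\leq 17$. Then $f$ preserves the coproduct if and only if it is homotopic to an isometry.
\item[ii)] For every odd $d\geq 19$ there is an orientation-preserving homotopy equivalence that preserves the coproduct between two $d$-dimensional lens spaces which admit no orientation-preserving homeomorphism. For $d\geq 21$ they admit no homeomorphism at all.
\item[iii)] In each dimension, the conclusion of i) holds for all but finitely many $M$. For lens spaces of dimension $2n-1$ it holds as soon as $|\pi_1M|>n(2n)^n$.
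\end{enumerate}
\end{Thm}

The topological input is the following statement, whose ``if'' part is due to \cite{NS}.

\begin{Thm}\label{thm:trace}
Let $f\colon M'\to M$ be an orientation-preserving homotopy equivalence of closed oriented manifolds, and suppose that the universal cover of $M$ is a homotopy sphere. Then $f$ preserves the coproduct if and only if $\tr\tau(f)=0$ in $H_1(LM,M)$.
\end{Thm}

Lens spaces are classified by their torsion, but here the Dennis trace takes values in a finite group. This is what makes ii) possible, and the example is a short application of \cite{NS}. The work lies in i), where we must show for every $m$ that no quotient of two products of nine cyclotomic factors is a non-trivial element in the kernel of the trace on $Wh(\Z_m)$. We prove that a minimal counterexample is a unit congruent to $1$ modulo $m$. Such a unit is large, which forces $m\leq 271$. The remaining orders are excluded with the help of published tables of relative class numbers.

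Several arithmetic ideas are borrowed. The relation of the Dennis trace to Kummer's logarithmic derivatives appears in \cite{KL}. Units of group rings congruent to $1$ modulo a regular prime are the subject of Hoechsmann's extension \cite{Hoechsmann} of Kummer's lemma. Playing a congruence against a height estimate is the method of \cite{AD}, and class numbers enter as they do for Maillet's determinant \cite{CO}.

We start with Theorem \ref{thm:trace}. We then turn to lens spaces, where we translate the problem into one about units, solve it, and give the example. In the last section we pass from cyclic groups to general ones. The numerical data are collected in the appendix.

\tableofcontents

\section{Manifolds covered by a sphere}
In this section the universal cover $\tilde M$ is a homotopy sphere and $G=\pi_1M$. If $d$ is even, the Lefschetz theorem gives $G=1$. Then $f$ is simple and preserves the coproduct by \cite{NS}. So we assume that $d\geq3$ is odd.

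\subsection{Homology}
Let $L_gM$ be the component of $LM$ belonging to the conjugacy class of $g\in G$, and let $C(g)$ be the centralizer. This component is the quotient by $C(g)$ of the space of paths $\gamma$ in $\tilde M$ with $\gamma(1)=g\gamma(0)$. Hence there is a fibration
$$
\Omega\tilde M\to L_gM\to \tilde M/C(g).
$$
The homology of the fibre is $\Z$ in degrees $0,d-1,2d-2,\dots$ and zero otherwise. The monodromy is trivial because $G$ preserves the orientation. It follows that $H_1(L_gM)=H_1(C(g))$, so that
$$
H_1(LM)=HH_1(\Z[G]),\qquad H_1(LM,M)=HH_1(\Z[G])/H_1(G)=\bigoplus_{[g]\neq1}H_1(L_gM).
$$
In the Serre spectral sequence no differential enters or leaves $E^2_{1,d-1}=H_1(C(g))$, and $E^2_{0,d}=0$. We therefore obtain an injection
$$
j\colon H_1(L_gM)\to H_d(L_gM).
$$

\begin{Lem}\label{lem:U}
There is a class $U\in H_{2d-1}(L_1M)$ such that $U\star\theta=\pm j(\theta)$ for all $g$ and all $\theta\in H_1(L_gM)$.
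\end{Lem}
\begin{proof}
For $x\in M$, collapsing the complement of a small ball around a lift of $x$ gives a homotopy equivalence $\tilde M\to T_xM\cup\{\infty\}$. Lifting contractible loops, we obtain a fibre homotopy equivalence from $L_1M\to M$ to the bundle whose fibre is the space of loops in $T_xM\cup\{\infty\}$ based at $0$. Since $d$ is odd, $M$ has a unit vector field $v$. To a unit vector $w\in T_xM$ assign the loop that runs from $0$ to $\infty$ along $w$ and returns along $v(x)$. This defines a map $UTM\to L_1M$ over $M$ from the unit tangent bundle. On each fibre it is the standard map $S^{d-1}\to\Omega S^d$, which generates $H_{d-1}$. Let $U$ be the image of $[UTM]$.

Represent $\theta$ by a map $S^1\to L_gM$ whose base points form a smooth loop $c$. As $UTM\to M$ is a submersion, the string product is computed by transverse intersection (see \cite{CS,HW}). Thus $U\star\theta$ is represented, up to sign, by the concatenation map $c^*UTM\to L_gM$. This is a map of fibrations. It covers a loop in $\tilde M/C(g)$ representing $\theta$, and it sends each fibre to a generator of $H_{d-1}$. The claim follows from naturality of the spectral sequence.
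\end{proof}

\subsection{String coproduct}
The Dennis trace $K_1(\Z[G])\to HH_1(\Z[G])$ sends a matrix $A$ to the trace of $A^{-1}\otimes A$. It maps the elements of $G$ onto $H_1(G)$ and induces $\tr\colon Wh(G)\to H_1(LM,M)$. Put $\nu=\tr\tau(f)$. In Sweedler notation, let
$$
\bar\nu'\otimes\nu''\in H_\bullet(LM,M)\otimes H_\bullet(LM),\qquad \nu'\otimes\bar\nu''\in H_\bullet(LM)\otimes H_\bullet(LM,M)
$$
be the images of $\nu$ under $\gamma\mapsto(\gamma^{-1},\gamma)$. By \cite[Theorem A]{NS}, every $x\in H_\bullet(LM')$ satisfies
\begin{equation}\label{eqn:NS}
\Delta f(x)-f\Delta(x)=\pm\,\bar\nu'\otimes(\nu''\star f(x))\pm(f(x)\star\nu')\otimes\bar\nu'',
\end{equation}
with signs that depend only on the degrees.

\begin{proof}[Proof of Theorem \ref{thm:trace}]
If $\nu=0$, the right-hand side of \eqref{eqn:NS} vanishes. Conversely, suppose that $f$ preserves the coproduct and take $f(x)=U$. For $g\neq1$ consider the component of \eqref{eqn:NS} in $H_d(L_gM\times L_{g^{-1}}M)$, and project it to the first factor. This kills every term whose second factor has positive degree. What remains is $\pm U\star\theta_g$, where $\theta_g\in H_1(L_gM)$ is the $g$-component of the image of $\nu$ under reversal of loops. By Lemma \ref{lem:U} we get $\theta_g=0$ for all $g\neq1$, that is $\nu=0$.
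\end{proof}

\section{Lens spaces}
Let $\Z_m=\Z/m\Z$. For $q_1,\dots,q_n\in\Z_m^\times$, let $L(m;q_1,\dots,q_n)$ be the quotient of $S^{2n-1}\subset\mathbb{C}^n$ by the cyclic group whose generator $t$ multiplies $z_i$ by $\exp(2\pi\sqrt{-1}\,q_i/m)$. We write $r_i$ for the inverse of $q_i$, and
$$
R_m=\Z[t]/(t^m-1),\qquad \Sigma=1+t+\dots+t^{m-1},\qquad \Gamma=\Z_m^\times/\pm1 .
$$
The letter $\zeta$ always denotes an $m$-th root of unity. For $m\geq3$, two units of $R_m$ that agree at all $\zeta\neq1$ are equal, because they differ by a multiple of $\Sigma$ and have augmentation $\pm1$.

\subsection{Reidemeister torsion and the Dennis trace}
We use the following classical facts, for which see \cite[\S12]{Milnor} and \cite{Olum}. A homotopy equivalence $f\colon L(m;q_1',\dots,q_n')\to L(m;q_1,\dots,q_n)$ that fixes $t$ and has degree $\pm1$ exists if and only if $\prod q_i=\pm\prod q_i'$, with the same sign. With a suitable sign convention, its torsion is represented by the ratio of the Reidemeister torsions. That is, it is given by a unit $u\in R_m$ with
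\begin{equation}\label{eqn:unit}
u\prod_{i=1}^n(t^{r_i'}-1)=\pm t^c\prod_{i=1}^n(t^{r_i}-1)\qquad\text{for some $c$}.
\end{equation}
We have $HH_1(R_m)=\Omega^1(R_m)=(R_m/m)\frac{dt}{t}$, and the Dennis trace is $d\log$. Let $D=t\frac{d}{dt}$, a derivation of $R_m/m$. Then $\tr\tau(f)=0$ means that $Du/u$ is a constant. Equivalently, after multiplying $u$ by an element of the form $\pm t^k$,
\begin{equation}\label{eqn:null}
u(1)=1\qquad\text{and}\qquad Du\equiv0\pmod m .
\end{equation}

\begin{Rem}
For a lens space $M$ it is enough to test the coproduct in degree $d$, as is done in \cite{Naef,NRW} for $d=3$. Indeed, the torus action gives sections $\rho_l\colon M\to L_{t^l}M$ of the evaluation map, and $[\rho_l]$ acts on $H_0(LM)$ and $H_1(LM)$ as $t^l$. Write the $H_1\otimes H_0$ part of $\bar\nu'\otimes\nu''$ as $\sum_{a\neq0}\nu_a t^a\frac{dt}{t}\otimes t^{-a}$. The vanishing of \eqref{eqn:NS} for $f(x)=[\rho_l]$ gives $\nu_a=\epsilon\nu_{a-l}$ for $a\neq0,l$, with a sign $\epsilon$ independent of $l$. Comparing with $l=0$, we see that all $\nu_a$ are equal. So if $u=\sum u_at^a$ is normalized by $u(1)=1$, then $Du=\alpha\Sigma+\beta u$ for some $\alpha,\beta\in\Z_m$. The coefficient of $t^\beta$ shows that $\alpha=0$, and hence $\tr\tau(f)=0$.
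\end{Rem}

We call two $n$-tuples $(q_i),(q_i')$ in $\Z_m^\times$, together with a unit $u$ satisfying \eqref{eqn:unit} and \eqref{eqn:null}, a \emph{null pair} of \emph{level} $m$ and \emph{length} $n$. Its multiplicity function is
$$
\mu=\sum_{i=1}^n(\delta_{q_i}-\delta_{q_i'})\colon\Gamma\to\Z .
$$
It satisfies $\sum\mu(q)=0$ and $\|\mu\|:=\sum|\mu(q)|\leq2n$. The pair is \emph{trivial} if $\mu=0$, which says that the two real representations of the cyclic group are isomorphic.

\begin{Lem}\label{lem:trivial}
A null pair is trivial if and only if $u=1$.
\end{Lem}
\begin{proof}
If $\mu=0$, then $u$ agrees with some $\pm t^k$ at all $\zeta\neq1$, so $u=\pm t^k$. (For $m\leq2$ there are no other units.) Now \eqref{eqn:null} gives $u=1$. The converse is Franz's independence lemma \cite[\S12]{Milnor}: if $\sum\mu(q)=0$ and $\prod_{q\in\Gamma}|\zeta^{1/q}-1|^{\mu(q)}=1$ for all $\zeta\neq1$, then $\mu=0$.
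\end{proof}

Null pairs are stable under three operations. We may append the same entry to both tuples. We may apply an automorphism $t\mapsto t^b$, which replaces $\mu$ by its translate $q\mapsto\mu(bq)$. Finally, we may reduce the level to a divisor of $m$. Our aim is to show that all null pairs of length $9$ are trivial.

\subsection{Linear congruences}
Let $m\geq3$. We represent $\Gamma$ by the set $I$ of integers $0<q<m/2$ prime to $m$.

\begin{Lem}\label{lem:linear}
Every null pair satisfies
\begin{equation}\label{eqn:linear}
\sum_{q\in I}\mu(bq)\,q^{-1}\fl{aq/m}\equiv0\pmod m\qquad\text{for all $a\in\Z$ and $b\in\Z_m^\times$}.
\end{equation}
Moreover $\prod q^{\mu(q)}=1$ in $\Gamma$.
\end{Lem}
\begin{proof}
We may assume that $b=1$ and, changing signs, that all $q_i$ and $q_i'$ lie in $I$. Let $\Lambda$ be the ring of rationals with denominator prime to $m$. For $q\in I$ choose $r>0$ with $rq=1+km$, and put $\sigma_r=1+t+\dots+t^{r-1}$. Then $\sigma_r(t)\sigma_q(t^r)=1+k\Sigma$ has inverse $1-\frac{k}{rq}\Sigma$, so $\sigma_r$ is a unit of $\Lambda\otimes R_m$. For $\zeta\neq1$ we have
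$$
\frac{\zeta\sigma_r'(\zeta)}{\sigma_r(\zeta)}=r-1+\frac{r}{\zeta^r-1}-\frac1{\zeta-1},\qquad
\frac1{\zeta^r-1}=\sum_{a=0}^{m-1}\Big(\frac{aq}m-\fl{aq/m}\Big)\zeta^a .
$$
These values determine $t\sigma_r'/\sigma_r\in\Lambda\otimes R_m$ up to a multiple of $\Sigma$. For $0<a<m$ its coefficient at $t^a$ is therefore
$$
-r\fl{aq/m}+ka+\kappa,
$$
where $\kappa$ is independent of $a$, and necessarily lies in $\Lambda$.

By \eqref{eqn:unit} there is $\lambda\in\Lambda$ with
$$
u=\pm t^c(1+\lambda\Sigma)\prod_i\sigma_{r_i}/\sigma_{r_i'} .
$$
Setting $t=1$ gives the last claim. Modulo $m$ we have $\Sigma^2=0$. So the logarithmic derivative of $1+\lambda\Sigma$ is $\lambda(1-\lambda\Sigma)\sum at^a$, whose coefficients are again affine in $a$. Since $Du\equiv0$, the sum in \eqref{eqn:linear} is congruent to $\alpha a+\beta$ for $0<a<m$, with constants $\alpha,\beta\in\Z_m$. The sum vanishes for $a=1,2$, hence $\alpha=\beta=0$. It also vanishes for $a=0$, and it is $m$-periodic in $a$ because $\sum\mu(q)=0$.
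\end{proof}

We single out two consequences. On $(0,\frac12)$ the function $\fl{6x}-\fl{4x}-\fl{3x}$ is the indicator of $[\frac16,\frac14)$. With $J=\{q\in I\mid m/6\leq q<m/4\}$ we thus get
\begin{equation}\label{eqn:arc}
\sum_{q\in J}\mu(bq)\,q^{-1}\equiv0\pmod m\qquad\text{for all $b\in\Z_m^\times$}.
\end{equation}
Secondly,
\begin{equation}\label{eqn:two}
\text{if $\mu=k(\delta_q-\delta_{q'})$ with $q\neq q'$ in $\Gamma$, then $m\mid k$.}
\end{equation}
To see this, translate so that $q'=1$ and $q\in I$, and take $a=\lceil m/q\rceil$ in \eqref{eqn:linear}.

Put $\psi(x)=x-\fl{x}-\frac12$. We identify an odd Dirichlet character $\chi$ modulo $m$ with the associated primitive character, of conductor $f_\chi$. Recall from \cite[Chapter 4]{Washington} that the generalized Bernoulli number $B_{1,\chi}=\sum_{b\bmod f_\chi}\chi(b)\psi(b/f_\chi)$ is non-zero.

\begin{Prop}\label{prop:finite}
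A null pair of length $n$ and level $m>n(2n)^n$ is trivial.
\end{Prop}
\begin{proof}
We first check that the functions $a\mapsto\fl{aq/m}$, $q\in I$, are linearly independent over $\Q$. Suppose that $\sum y_q\fl{aq/m}=0$ for all $a$. The cases $a=m$ and $a=-1$ give $\sum qy_q=\sum y_q=0$, so that $\sum y_q\psi(aq/m)=0$ for all $a$. Put $a=bm/f_\chi$, multiply by $\chi(b)$ and sum over $b$. This gives $B_{1,\chi}\sum y_q\chi(q)^{-1}=0$ for all odd $\chi$. The odd characters restrict to a basis of the functions on $I$, so $y=0$.

Now let $S\subset I$ be the support of $\mu$, and suppose it is non-empty. The vectors
$$
\big(\fl{aq/m}-\fl{(a-1)q/m}\big)_{q\in S}\in\{0,1\}^S,\qquad a\in\Z,
$$
span $\Q^S$, so some of them are the rows of a non-singular matrix $A$. By \eqref{eqn:linear}, $A$ annihilates $(\mu(q)q^{-1})_{q\in S}$ modulo $m$. Hence $m$ divides $\mu(q)\det A$ for $q\in S$. We have $|\mu(q)|\leq n$ and $|S|\leq 2n$, and Hadamard's inequality gives $|\det A|\leq(2n)^n$.
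\end{proof}

\subsection{Bounding the level}
For $n=9$ this bound is far too large to be of use. We call a null pair \emph{minimal} if it is non-trivial and its reductions to all proper divisors of $m$ are trivial. Every non-trivial null pair reduces to a minimal one of the same length. For a minimal pair $\Gamma$ is non-trivial, so $m\geq5$. Also $m\not\equiv2\pmod4$, since otherwise $\Gamma$ is the same at the levels $m$ and $m/2$.

\begin{Lem}\label{lem:congruence}
For a minimal null pair and a primitive $\zeta$, the element $u(\zeta)-1\in\Z[\zeta]$ is a non-zero multiple of
$$
m\prod_{p\mid m}(1-\zeta^{m/p}),
$$
where $p$ runs over the prime factors of $m$.
\end{Lem}
\begin{proof}
By Lemma \ref{lem:trivial}, $u$ takes the value $1$ at all non-primitive roots but $u\neq1$. The primitive roots are Galois conjugate, so $u(\zeta)\neq1$.

Let $p^s$ be the exact power of a prime $p$ dividing $m$, with $s\geq1$. We claim that $u\equiv1\pmod{p^s}$ in $R_m$. Write $u=\sum u_at^a$, so that \eqref{eqn:null} says $m\mid au_a$. Modulo $p$ the unit $u$ is thus a polynomial in $t^{p^s}$. The subring generated by $t^{p^s}$ maps isomorphically to $R_{m/p^s}$, where $u$ becomes $1$. Hence $u\equiv1\pmod p$.

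Now let $s\geq2$ and consider $\Nm(u)=\prod_{\eta^p=1}u(\eta t)\in R_m$. Write $u=v+p^sw$, where $v$ collects the terms with $p\mid a$. Since $v(\eta t)=v(t)$ and $\sum_\eta w(\eta t)=0$, we have
$$
\Nm(u)\equiv v^p\equiv u^p\pmod{p^{s+1}} .
$$
Let $\xi^m=1$. If $\xi^p=1$, all factors of $\Nm(u)(\xi)$ equal $1$. Otherwise \eqref{eqn:unit} and the identity $\prod_\eta((\eta\xi)^r-1)=\pm(\xi^{pr}-1)$ give $\Nm(u)(\xi)=\pm u(\xi^p)=\pm1$. The sign is positive because $\Nm(u)\equiv u^p\equiv1\pmod{p^2}$. Thus $\Nm(u)=1$ and $u^p\equiv1\pmod{p^{s+1}}$.

Suppose that $u=1+p^ky$ with $1\leq k<s$. As $y$ maps to zero in $R_{m/p}$, it is a multiple of $t^{m/p}-1$, and so $y^p\equiv0\pmod p$. The binomial theorem now gives $u^p\equiv1+p^{k+1}y\pmod{p^{k+2}}$, also when $p=2$. Therefore $p\mid y$, and the claim follows by induction on $k$.

We have shown that $u=1+my$ for some $y\in R_m$. Again $y$ is a multiple of $t^{m/p}-1$ for every $p$, and the elements $1-\zeta^{m/p}$ are pairwise coprime in $\Z[\zeta]$.
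\end{proof}

\begin{Prop}\label{prop:height}
The level of a minimal null pair of length $9$ satisfies
\begin{equation}\label{eqn:height}
m\prod_{p\mid m}p^{1/(p-1)}<276\,\exp\Big(\frac5{2\varphi(m)}\Big).
\end{equation}
\end{Prop}
\begin{proof}
Denote the left-hand side by $P$, and let $\E$ be the average over the primitive $\zeta$. The function $F(x)=\log(\mathrm{e}^{x/2}+\mathrm{e}^{-x/2})$ is even and convex. Taking norms in Lemma \ref{lem:congruence} and using $\E\log|u(\zeta)|=0$, we get
$$
\log P\leq\E\log(1+|u(\zeta)|)=\E\,F(\log|u(\zeta)|).
$$
Let $y(\zeta)=\frac12|1-\zeta|^2=1-\op{Re}\zeta$. By \eqref{eqn:unit}, $\log|u(\zeta)|$ is the mean of the eighteen numbers $9\log y(\zeta^{r_i})$ and $-9\log y(\zeta^{r_i'})$. Each map $\zeta\mapsto\zeta^r$ permutes the primitive roots, so convexity gives
$$
\log P\leq\E\,F(9\log y)=\E\log(1+y^9)-\tfrac92\,\E\log y .
$$
Since $2y$ is a non-zero algebraic integer, $\E\log y\geq-\log2$.

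Next, $\log(1+y^9)\leq\frac53y^2$ for all $y>0$. Indeed, with $x=\frac53y^2$ this says that $(\mathrm{e}^x-1)x^{-9/2}\geq(3/5)^{9/2}$. The left-hand side decreases on $(0,4]$, because there $x/(1-\mathrm{e}^{-x})\leq4/(1-\mathrm{e}^{-4})<\frac92$. For $x\geq4$ it is at least $(1-\mathrm{e}^{-4})(2\mathrm{e}/9)^{9/2}>1.01\cdot(3/5)^{9/2}$.

Finally $y^2=\frac32-2\op{Re}\zeta+\frac12\op{Re}\zeta^2$, and the sum of the primitive roots of a given order is $0$ or $\pm1$. For odd $m$ we have $\E\zeta=\E\zeta^2$, of absolute value at most $1/\varphi(m)$. For $4\mid m$ we have $\E\zeta=0$ and $|\E\zeta^2|\leq2/\varphi(m)$. In both cases $\E y^2\leq\frac32+\frac3{2\varphi(m)}$. Altogether
$$
\log P\leq\tfrac92\log2+\tfrac52+\tfrac5{2\varphi(m)},
$$
and $2^{9/2}\mathrm{e}^{5/2}<276$.
\end{proof}

\subsection{The remaining levels}
Let $h^-(m)$ be the relative class number of the $m$-th cyclotomic field. By \cite[Theorem 4.17]{Washington},
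\begin{equation}\label{eqn:class}
h^-(m)=Q\cdot\op{lcm}(2,m)\prod_{\chi\text{ odd}}\big(-\tfrac12B_{1,\chi}\big),\qquad Q\in\{1,2\}.
\end{equation}

\begin{Lem}\label{lem:W}
Consider a null pair of any length, and suppose that the largest prime factor $p$ of its level $m$ is at least $5$. Let $W$ be the $\bar{\mathbb{F}}_p$-span of the functions $q\mapsto\mu(bq)q^{-1}$ on $\Z_m^\times$, for $b\in\Z_m^\times$.
\begin{enumerate}
\item[i)] If $p^2\nmid m$, then $p^{\dim W}$ divides $h^-(m)$.
\item[ii)] If $m\in\{25,49,75,121,125,169\}$, then $W=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
We let characters take values in $\bar\Q_p$ and write $\omega$ for the Teichm\"uller character. Let $\chi$ be an odd character modulo $m$ of order prime to $p$, so that its values lie in an unramified extension of $\Q_p$. Put
$$
S(a)=\sum_{q\in I}\chi(q)\fl{aq/m},\qquad T(a)=\sum_{q\in I}\chi(q)\psi(aq/m).
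$$
For $m\nmid a$, the number $2T(a)$ is the corresponding sum over all of $\Z_m^\times$. So for integers $b$ prime to $m$ we have $T(ab)=\chi(b)^{-1}T(a)$, and therefore
\begin{equation}\label{eqn:ST}
(b-\chi(b)^{-1})\,T(a)=S(ab)-bS(a)+\tfrac{b-1}2S(-1).
\end{equation}
For $f_\chi\mid k\mid m$, the distribution relation for $\psi$ gives
$$
2T(m/k)=\frac{\varphi(m)}{\varphi(k)}\prod_{\ell\mid k\text{ prime}}(1-\chi(\ell))\cdot B_{1,\chi}.
$$
In case i) take $k=f_\chi$. In case ii) take $k=\op{lcm}(f_\chi,p^s)$, where $p^s$ is the $p$-part of $m$. As $p$ is the largest prime factor of $m$, it does not divide $\varphi(m)/\varphi(k)$. The product over $\ell$ equals $1$, except for $m=75$ and $f_\chi=3$, where it equals $2$. Thus $T(m/k)$ is $B_{1,\chi}$ times a $p$-adic unit.

By \eqref{eqn:ST}, the number $(b-\chi(b)^{-1})B_{1,\chi}$ is always integral. By \eqref{eqn:linear}, it is divisible by $p$ if the reduction of $\chi$ lies in $W$. If $\chi\neq\omega^{-1}$, we can choose $b$ so that $b-\chi(b)^{-1}$ is a unit. So $B_{1,\chi}$ is integral, and it is divisible by $p$ if $\chi$ reduces to an element of $W$. For $\chi=\omega^{-1}$ we have $pB_{1,\chi}\equiv-1\pmod p$, and the choice $b\equiv1+p\pmod{p^2}$ shows that its reduction is not in $W$.

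The space $W$ consists of odd functions and is invariant under translation. In case i) we have $p\nmid\varphi(m)$, so $W$ is spanned by characters. The claim follows from \eqref{eqn:class}, where the factor $\op{lcm}(2,m)B_{1,\omega^{-1}}$ is a $p$-adic unit. In case ii), if $W\neq0$ then it contains a common eigenvector of the translations, and hence a character. Its lift of order prime to $p$ is defined modulo $m_1=m/p^{s-1}$. Now \eqref{eqn:class} gives $p\mid h^-(m_1)$. But $m_1\in\{5,7,11,13,15\}$ and $h^-(m_1)=1$.
\end{proof}

We now have all the ingredients for the main arithmetic result.

\begin{Prop}\label{prop:nine}
Every null pair of length at most $9$ is trivial.
\end{Prop}
\begin{proof}
Otherwise there is a minimal null pair of length $9$. It has $0<\|\mu\|\leq18$, and by Proposition \ref{prop:height} its level is among those listed in the appendix. Let $p$ be the largest prime factor of $m$.

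\emph{The case $p\geq5$.} Suppose first that $W\neq0$. Choose a basis of $W$ among the functions that define it. Their supports cover $\Z_m^\times$, since $W$ is invariant under translation. Hence $\varphi(m)/2\leq18\dim W$. By Lemma \ref{lem:W} and the appendix, $p^2\nmid m$ and $p\mid h^-(m)$. Moreover $\dim W=1$ unless $m=157$, and that level is excluded because there $\dim W\leq2$ and $78>36$. So $\varphi(m)\leq36$, and only the following levels are left:
$$
\begin{array}{c|cccc}
m&37&63&76&80\\\hline
J&\{7,8,9\}&\{11,13\}&\{13,15,17\}&\{17,19\}
\end{array}
$$
As $\dim W=1$, the function $\mu$ vanishes nowhere on $\Gamma$. Since $|\Gamma|\geq16$, it takes the values $\pm1$ at all but at most two points. As $|J|\leq3$, there is a $b$ with $\mu(bq)=\pm1$ for all $q\in J$. Then \eqref{eqn:arc} gives $\sum_{q\in J}\pm q^{-1}\equiv0\pmod m$. This is impossible. For $m=37$, clearing denominators gives $\pm72\pm63\pm56\in\{\pm191,\pm79,\pm65,\pm47\}$. For $m=76$ the sum is odd. For $m=63$ and $m=80$ the two elements of $J$ are distinct in $\Gamma$.

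Hence $W=0$, that is $p\mid\mu$. Since $\|\mu\|<4p$, we have $\mu=p(\delta_q-\delta_{q'})$, and \eqref{eqn:two} gives $m=p$. The last claim of Lemma \ref{lem:linear} says that $(q/q')^p=1$ in $\Gamma$. So $q=q'$ in $\Gamma$, a contradiction.

\emph{The case $p\leq3$.} We first show that $m\mid\mu$.
\begin{itemize}
\item For $m=8,12$ we have $|\Gamma|=2$, and \eqref{eqn:two} applies.
\item For $m=9,16,24,27,32,36,48$ the set $J$ has one element, and \eqref{eqn:arc} applies.
\item For $m=64,81,128$ the set $J$ is $\{11,13,15\}$, $\{14,16,17,19,20\}$, $\{23,25,27,29,31\}$ respectively. In each case $\sum_{q\in J}q^{-1}\not\equiv0\pmod p$. Here $\Gamma$ is a $p$-group, so $\Z_m[\Gamma]$ is a local ring in which $\sum_{q\in J}q^{-1}[q]$ is a unit. By \eqref{eqn:arc} this unit annihilates $\mu$ modulo $m$.
\item For $m=72$ we have $J=\{13,17\}$, and \eqref{eqn:arc} becomes $\mu(13b)+5\mu(17b)\equiv0\pmod{72}$. As $|\mu|\leq9$, this is an equality. Choosing $b$ to maximize $|\mu(17b)|$ gives $\mu=0$.
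\end{itemize}
It follows that $m\in\{8,9\}$ and $\mu=m(\delta_q-\delta_{q'})$. Let $\zeta$ be primitive. Up to Galois conjugation and inversion, $u(\zeta)$ is a root of unity times $\varepsilon^m$, where $\varepsilon=1+\sqrt2$ for $m=8$ and $\varepsilon=-\zeta-\zeta^{-1}$ for $m=9$. In the second case $\varepsilon^3=1+3\varepsilon$. Thus
$$
\varepsilon^8=1+8\,(72+51\sqrt2),\qquad\text{respectively}\qquad\varepsilon^9=1+9\,(\varepsilon+3\varepsilon^2+3\varepsilon^3).
$$
By Lemma \ref{lem:congruence} the root of unity is congruent to $1$ modulo $m$, so it equals $1$. The same lemma then requires the first bracket to be divisible by $1-\zeta^4=2$, respectively the second by $1-\zeta^3$. Neither is the case, as $\sqrt2/2$ is not integral and $\varepsilon$ is a unit.
\end{proof}

\subsection{An example in dimension 19}
For regular primes, that is for $p\nmid h^-(p)$, we can describe what the coproduct sees in every dimension.

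\begin{Prop}\label{prop:regular}
Let $p\geq5$ be a regular prime, and let $f\colon L(p;q_1',\dots,q_n')\to L(p;q_1,\dots,q_n)$ be an orientation-preserving homotopy equivalence fixing $t$. Then $f$ preserves the coproduct if and only if $\mu=\sum(\delta_{q_i}-\delta_{q_i'})$ is divisible by $p$.
\end{Prop}
\begin{proof}
Necessity follows from Theorem \ref{thm:trace} and Lemma \ref{lem:W}. Conversely, let $\mu=p\mu_1$. Then $\prod q^{\mu_1(q)}=\prod q^{\mu(q)}=1$ in $\Gamma$, so $\mu_1$ also belongs to a homotopy equivalence of lens spaces. Let $v$ be the unit representing its torsion. By \eqref{eqn:unit}, $u$ agrees with some $\pm t^kv^p$ at all $\zeta\neq1$, and hence equals it. Since $D(v^p)\equiv0\pmod p$, we get $\tr\tau(f)=0$.
\end{proof}

\begin{Ex}\label{ex:five}
For $n\geq10$ let
$$
M=L(5;1,\dots,1),\qquad M'=L(5;2,2,2,2,2,3,3,3,3,3,1,\dots,1),
$$
both of dimension $2n-1$. As $6^5\equiv1\pmod5$, there is an orientation-preserving homotopy equivalence $f\colon M'\to M$ fixing $t$. Here $\mu=10(\delta_1-\delta_2)$, so $f$ preserves the coproduct.

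A homeomorphism is simple \cite{Chapman}. By Franz's lemma it forces the rotation numbers of $M'$ to agree, up to signs and order, with those of $M$ multiplied by some $b\in\Z_5^\times$, which records the map on $\pi_1$. For $n>10$ there is no such $b$. For $n=10$ we need $b=\pm2$. The degree is then congruent to $b^{10}\equiv-1\pmod5$, so the orientation is reversed.
\end{Ex}

\begin{Rem}
In the proof of Proposition \ref{prop:regular}, a non-zero $\mu_1$ has $\|\mu_1\|\geq4$, with equality for $\mu_1=2\delta_1-\delta_2-\delta_{1/2}$. So for a regular prime $p\geq5$ and fundamental group $\Z_p$, the conclusion of Theorem \ref{thm:main} i) first fails in dimension $4p-1$. For the group $\Z_7$ of \cite{Naef} this is dimension $27$.
\end{Rem}

\section{Spherical space forms}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part ii) is Example \ref{ex:five}. Orientation-preserving isometries preserve the coproduct, and in even dimensions the only oriented space form is the sphere. So let $d=2n-1$ and suppose that $f$ preserves the coproduct. Identifying the fundamental groups by $f$, we write $M=S(V)/G$ and $M'=S(V')/G$ for orthogonal representations $V$ and $V'$. Then $f$ lifts to a $G$-map of degree $1$.

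By Theorem \ref{thm:trace} we have $\tr\tau(f)=0$. Multiplying by a group element, we can therefore represent $\tau(f)$ by a matrix whose Dennis trace vanishes in $HH_1(\Z[G])$ itself. Let $C\subset G$ be a cyclic subgroup of index $k$. The torsion of the covering map of $f$ from $S(V')/C$ to $S(V)/C$ is obtained by applying the ring homomorphism $\Z[G]\to\op{Mat}_k(\Z[C])$ given by a choice of coset representatives. The Dennis trace is natural and Morita invariant, so the trace of this torsion vanishes as well. Hence the rotation numbers of $V|_C$ and $V'|_C$ form a null pair of length $n$ and level $|C|$. By Propositions \ref{prop:nine} and \ref{prop:finite},
\begin{equation}\label{eqn:restrict}
V|_C\cong V'|_C\qquad\text{if $n\leq9$ or $|C|>n(2n)^n$}.
\end{equation}
In the situation of i), and for the lens spaces in iii), it follows that $V$ and $V'$ have the same character.

For the rest of iii) we use Jordan's theorem: $G$ has an abelian normal subgroup $A$ whose index is bounded by a constant $c_n$ depending only on $n$. Only finitely many $M$ have $|G|\leq c_n\,n(2n)^n$, so we may assume that $|A|>n(2n)^n$. Let $g\in G$. If $g$ centralizes $A$, then $\langle g,A\rangle$ is abelian. It acts freely on a sphere, so it is cyclic, and the two characters agree at $g$ by \eqref{eqn:restrict}. If $g$ does not centralize $A$, it fixes no faithful one-dimensional character of $A$. All weights of $A$ in $V\otimes\mathbb{C}$ and $V'\otimes\mathbb{C}$ are faithful, because the actions are free. So $g$ moves every weight space, and both characters vanish at $g$.

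In all cases $V\cong V'$, and we obtain an equivariant isometry $h\colon S(V')\to S(V)$. By obstruction theory \cite{Olum}, the degrees of any two $G$-maps $S(V')\to S(V)$ are congruent modulo $|G|$, and $G$-maps of equal degree are $G$-homotopic. If $|G|\geq3$ this forces $\deg h=1$. If $|G|\leq2$ we can arrange it by composing with a reflection. Thus $f$ is homotopic to the isometry induced by $h$.
\end{proof}

\section*{Appendix}
\subsection*{The levels}
We list the solutions of \eqref{eqn:height} with $m\geq5$ and $m\not\equiv2\pmod4$. Since $\varphi(m)\geq4$, they satisfy $m<516$. The left-hand side is multiplicative in $m$, and its first values on prime powers are, to two decimals,
$$
\begin{array}{cccccccc}
3&4&5&7&8&9&11&13\\\hline
5.20&8&7.48&9.68&16&15.59&13.98&16.10\\[6pt]
16&17&19&23&25&27&29&31\\\hline
32&20.29&22.38&26.52&37.38&46.77&32.71&34.76
\end{array}
$$
With $p$ the largest prime factor of $m$, the solutions are:
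\begin{itemize}
\item for $p\leq3$, the levels $8,9,12,16,24,27,32,36,48,64,72,81,128$;
\item for $p\geq5$ and $p^2\mid m$, the levels $25,49,75,121,125,169$;
\item the primes $5\leq m\leq271$;
\item the levels $15,20,21,28,33,35,40,44,45,60$, and the $36$ levels in the table below.
\end{itemize}
The closest composite misses are $m=100$, where the two sides are about $299.1$ and $293.8$, and $m=187$, where they are about $283.7$ and $280.3$.

\subsection*{Class numbers}
We quote the following from the tables in \cite{Washington}; see also \cite{Schrutka,LM}. The primes $p\leq271$ that divide $h^-(p)$ are
$$
37,\ 59,\ 67,\ 101,\ 103,\ 131,\ 149,\ 157,\ 233,\ 257,\ 263,\ 271 .
$$
Each divides it exactly once, except for $157$, which divides it exactly twice. The ten levels $15,\dots,60$ in the last item above have $h^-(m)=1$. The remaining values are
$$
\begin{array}{rl|rl|rl}
m&h^-(m)&m&h^-(m)&m&h^-(m)\\\hline
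39&2&80&5&116&2^9\cdot3\cdot7\\
51&5&85&5\cdot17\cdot73&117&2\cdot3^6\cdot7\cdot13\\
52&3&87&2^9\cdot3&119&3^4\cdot5^3\cdot13\cdot97^2\\
55&2\cdot5&88&5\cdot11&123&2^{12}\cdot11^2\cdot17\\
56&2&91&2^4\cdot7\cdot13\cdot37&124&2^2\cdot3^2\cdot31\cdot41\\
57&3^2&92&3\cdot67&129&7\cdot29\cdot211\cdot883\\
63&7&93&3^2\cdot5\cdot151&133&2^2\cdot3^{10}\cdot13\cdot19\cdot37\cdot73\\
65&2^6&95&2^2\cdot13\cdot19\cdot109&141&5\cdot47\cdot139^2\cdot277\\
68&2^3&99&3\cdot31^2&143&5^2\cdot7\cdot61^2\cdot661\cdot83701\\
69&3\cdot23&104&3^3\cdot13&145&2^{14}\cdot281\cdot421\cdot757\\
76&19&111&2^2\cdot3^2\cdot19^2\cdot37&155&2^9\cdot3^4\cdot5^2\cdot631\cdot129121\\
77&2^8\cdot5&115&3\cdot331\cdot45013&161&3^2\cdot11\cdot67^3\cdot22111\cdot25873
\end{array}
$$
The proof of Proposition \ref{prop:nine} uses only two features of this table. The square of $p$ never divides $h^-(m)$, and the levels with $\varphi(m)\leq36$ and $p\mid h^-(m)$ are $63$, $76$ and $80$.

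\end{document}
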